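# The multilabeled Sperner lemma for arbitrary local demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babson proved that for several Sperner labelings there is a simplex on which each labeling uses a prescribed number of labels. Meunier and Su proved a dual statement, in which each label is used by a prescribed number of labelings. We allow every labeling and every label to impose an arbitrary monotone demand, all at once, and determine exactly which systems of demands can always be met. For each such system we also solve Babson's connectivity problem. The least number of components that can be guaranteed is $\nu+1$, where $\nu$ is the maximum number of disjoint directed cycles in an explicit digraph.

## 1. Introduction

Let $I$ and $N$ be disjoint nonempty finite sets, and put $m=|I|$, $n=|N|$, $V=I\cup N$. Let $\Delta^N\subset\mathbb R^N$ be the standard simplex. For a vector $w$ and a set $S$, write $w(S)=\sum_{v\in S}w_v$.

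A *Sperner labeling* of a triangulation $T$ of $\Delta^N$ gives each vertex $p$ a label $c(p)\in N$ with $p_{c(p)}>0$. We consider families $(c_i)_{i\in I}$ of Sperner labelings, and call the elements of $I$ *labelings* and those of $N$ *labels*.

A *graph* is a subset $G\subseteq I\times N$, viewed as a bipartite graph on all of $V$. The set of neighbors of $v$ is $G(v)$. The *color graph* of a simplex $\sigma\in T$ is
$$G_\sigma=\{(i,j): j\in c_i(\sigma)\}.$$
It is the incidence graph of Babson's color hypergraph $\{c_i(\sigma)\}_{i\in I}$.

### Previous results

Babson [2] proved the following conjecture of Meunier. If $d_i\ge0$ are integers with $\sum_i d_i=n-1$, then some simplex $\sigma$ has $|c_i(\sigma)|>d_i$ for all $i$ and $\bigcup_i c_i(\sigma)=N$. He asked whether $G_\sigma$ can also be chosen connected. Frick, Houston-Edwards and Meunier [3] gave an elementary proof of the conjecture.

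Meunier and Su [9, Theorem 2.1] added the dual statement. If $e_j\ge 0$ are integers with $\sum_j e_j=m-1$, then some $\sigma$ has $|G_\sigma(j)|>e_j$ for all $j\in N$. Their proof obtains both statements from the following one, which is also accessible by Gale's averaging method [4]. An *$(a,b)$-plan* is a nonnegative $I\times N$ matrix with row sums $a$ and column sums $b$.

> **(T)** For all $a\in\Delta^I$ and $b\in\Delta^N$, some color graph contains the support of an $(a,b)$-plan.

A positive answer to Babson's question is implicit in [9]. With their weights $a_i=d_i/n+1/(mn)$ and $b_j=1/n$, every plan has connected support. For the case $d_i=1$ see also Asada et al. [1] and Panina and Živaljević [10]; the latter state the conclusion in terms of a tree.

Other extensions change the hypotheses. These include the versions of Fan's lemma in [9] and the KKM theorems of McGinnis [8] and Soberón [11], which select a subfamily governed by a matroid or a selection structure. Here we keep Babson's hypothesis and strengthen the conclusion.

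### The main theorem

A *demand system* $L=(L_v)_{v\in V}$ consists of a simplicial complex $L_i\subseteq 2^N$ for each $i\in I$ and a simplicial complex $L_j\subseteq 2^I$ for each $j\in N$. A simplicial complex is a family that contains $\emptyset$ and is closed under taking subsets. It need not contain all singletons.

A vertex $v$ is *satisfied* in a graph $G$ if $G(v)\notin L_v$. The graph *satisfies* $L$ if all vertices are satisfied. Thus $L_v$ lists the neighborhoods that are insufficient for $v$, and $L_v=\{\emptyset\}$ asks only that $v$ not be isolated. Babson's theorem concerns $L_i=\{S:|S|\le d_i\}$ and $L_j=\{\emptyset\}$.

Call a set $X\subseteq V$

- *$I$-heavy* if there are $S_i\in L_i$, for $i\in X\cap I$, whose union contains $X\cap N$;
- *$N$-heavy* if there are $S_j\in L_j$, for $j\in X\cap N$, whose union contains $X\cap I$.

Let $D$ be the digraph on $V$ with an arc $v\to v'$ whenever $\{v'\}\in L_v$. Let $\nu$ be the maximum number of vertex-disjoint directed cycles in $D$.

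Call $L$ **admissible** if $V$ is not $I$-heavy, $V$ is not $N$-heavy, and $D$ has no directed cycle of length two.

**Theorem 1.** *Let $L$ be a demand system.*

**(A)** *Suppose $L$ is admissible. For every triangulation and every family of Sperner labelings, some color graph contains a graph that satisfies $L$, has at most $m+n-1$ edges, and has at most $\nu+1$ components. In particular, if $D$ is acyclic, this graph is a spanning tree.*

**(B)** *Suppose $L$ is not admissible. Every sufficiently fine triangulation has Sperner labelings for which no color graph satisfies $L$.*

**(C)** *Suppose $L$ is admissible. Every sufficiently fine triangulation has Sperner labelings for which each color graph satisfying $L$ has at least $\nu+1$ components.*

So both the hypothesis and the number of components are optimal for every individual demand system. To my knowledge, the characterization and the formula $\nu+1$ are new. The special case in which only the labelings make demands reads as follows.

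**Corollary 2.** *For simplicial complexes $(L_i)_{i\in I}$ on $N$, the following are equivalent.*

1. *There are no $S_i\in L_i$ with $\bigcup_i S_i=N$.*
2. *Every family $(c_i)_{i\in I}$ of Sperner labelings has a simplex $\sigma$ with $c_i(\sigma)\notin L_i$ for all $i$.*
3. *Every such family has such a simplex whose color hypergraph is connected and covers $N$.*

For instance, give the labels nonnegative sizes and fix thresholds $d_i\ge0$. One can always make the total size of each $c_i(\sigma)$ exceed $d_i$ exactly when the labels cannot be packed into bins of capacities $d_i$. Babson's theorem is the case of unit sizes.

**Corollary 3.** *Let $H$ be a hypergraph on $N$ whose edges have size at least two. Every family of $m$ Sperner labelings has a simplex $\sigma$ such that each $c_i(\sigma)$ contains an edge of $H$ if and only if $m<\chi(H)$.*

Here $\chi(H)$ is the least number of sets, none containing an edge, that cover $N$.

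In Section 5 we show that Theorem 1 implies (T). In the other direction, a choice of weights in (T) gives the conclusion of Corollary 3 only when $m$ is below the *fractional* chromatic number, and the gap is unbounded. No choice of weights handles a system with $\nu>0$.

**Example.** Any three Sperner labelings of a triangle have a simplex $\sigma$ on which all three labels occur and
$$c_1(\sigma)\ne\{1\},\qquad c_2(\sigma)\neq\{2\},\qquad 1\in c_1(\sigma)\cup c_3(\sigma),\qquad 2\in c_2(\sigma)\cup c_3(\sigma).$$
However, one cannot also require the color hypergraph to be connected. Indeed, for $I=\{i_1,i_2,i_3\}$, the digraph $D$ consists of the cycle $i_1\to1\to i_2\to2\to i_1$ and the isolated vertices $i_3$ and $3$. The system is therefore admissible, with $\nu=1$. Using more disjoint 4-cycles gives every value of $\nu$.

The proof of (A) applies Brouwer's theorem on $\Delta^I\times\Delta^N$, the polytope used in [9]. The main difficulty is the bound on the number of components. It comes from a correction term indexed by partitions of $V$, which we construct first.

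## 2. A lemma on chains of partitions

In this section $L$ is admissible. Call a subset of $V$ *neutral* if it is neither $I$-heavy nor $N$-heavy. Thus $V$ is neutral.

**Lemma 4.** *A disjoint union of $I$-heavy sets is $I$-heavy, and likewise for $N$-heavy sets. A partition of $V$ has at most $\nu$ blocks that are both $I$-heavy and $N$-heavy.*

*Proof.* For the first statement, combine the covers. If a nonempty set $X$ is heavy in both senses, then every vertex of $X$ has an in-neighbor in $X$ in the digraph $D$. Hence $X$ contains a directed cycle. ∎

Write $\pi\preceq\rho$ if the partition $\pi$ of $V$ refines $\rho$, and $\pi\prec\rho$ if also $\pi\ne\rho$. A vector $y\in\mathbb R^V$ is *compatible* with $\pi$ if it is constant on each block, positive only on $I$-heavy blocks, and negative only on $N$-heavy blocks.

**Lemma 5.** *Let $\pi_1\preceq\dots\preceq\pi_k$, and let $y^s$ be compatible with $\pi_s$ for each $s$. Let $X$ be a nonempty union of blocks of $\pi_k$.*

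- *If $X$ is not $I$-heavy, some $v\in X$ has $y^s_v\le0$ for all $s$.*
- *If $X$ is not $N$-heavy, some $v\in X$ has $y^s_v\ge0$ for all $s$.*

*In particular, if $X$ is neutral and $\sum_s y^s$ is constant on $X$, then this constant is $0$.*

*Proof.* If $X$ is not $I$-heavy, then by Lemma 4 it contains a block of $\pi_k$ that is not $I$-heavy. That block contains a block of $\pi_{k-1}$ that is not $I$-heavy, and so on. Take $v$ in the resulting block of $\pi_1$. The second statement is symmetric, and the last follows from the first two. ∎

Call a partition *large* if it has at least $\nu+2$ blocks.

**Lemma 6.** *One can assign to each large partition $\pi$ a vector $\psi^\pi\in\mathbb R^V$, constant on each block of $\pi$, so that the following holds. For every chain $\pi_1\prec\dots\prec\pi_k$ of large partitions with $k\ge1$, all $\mu_1,\dots,\mu_k>0$, and every $y$ compatible with $\pi_1$, the vector*
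$$y+\sum_{s=1}^k\mu_s\psi^{\pi_s}$$
*is not constant on $V$.*

*Proof.* Call a large partition $\pi$ *signed* if some block is heavy in exactly one sense. For signed $\pi$, let $\psi^\pi$ equal $+1$ on the blocks that are only $I$-heavy, $-1$ on the blocks that are only $N$-heavy, and $0$ elsewhere. This vector is compatible with $\pi$.

For unsigned large partitions we define $\psi^\pi$ by induction on the number $r$ of blocks. By Lemma 4, such a partition $\pi$ has at least $r-\nu$ neutral blocks. Let $U_\pi$ be their union. Let $E_\pi$ be the space of real functions on $U_\pi$ that are constant on each of these blocks, so $\dim E_\pi\ge r-\nu$.

Consider a chain $\pi\prec\rho_1\prec\dots\prec\rho_q$ of large partitions, with $q\ge0$. The vectors $\psi^{\rho_s}$ are already defined, and counting blocks gives $q\le r-\nu-2$. Hence the restrictions to $U_\pi$ of
$$\mathbf 1,\ \psi^{\rho_1},\dots,\psi^{\rho_q}$$
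span a subspace of $E_\pi$ of dimension at most $r-\nu-1$. There are finitely many such chains, and finitely many proper subspaces cannot cover $E_\pi$. Choose $\psi^\pi|_{U_\pi}\in E_\pi$ outside all of them, and put $\psi^\pi=0$ off $U_\pi$.

Now suppose, for a chain as in the statement, that
$$y+\sum_{s=1}^k\mu_s\psi^{\pi_s}=\kappa\mathbf 1. \tag{1}$$

*Case 1: all $\pi_s$ are signed.* The summands in (1) are compatible with $\pi_1,\pi_1,\pi_2,\dots,\pi_k$, respectively. Since $V$ is neutral, Lemma 5 gives $\kappa=0$.

Some block $X$ of $\pi_k$ is heavy in exactly one sense. If $X$ is only $I$-heavy, Lemma 5 gives $v\in X$ at which all summands are nonnegative. The last summand there is $\mu_k>0$, so $\kappa>0$. If $X$ is only $N$-heavy, we get $\kappa<0$ in the same way. Both are contradictions.

*Case 2: some $\pi_s$ is unsigned.* Let $\ell$ be the least such index, and put
$$z=y+\sum_{s<\ell}\mu_s\psi^{\pi_s}=\kappa\mathbf 1-\sum_{s\ge \ell}\mu_s\psi^{\pi_s}.$$
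The second expression shows that $z$ is constant on each block of $\pi_\ell$. Lemma 5, applied to the first expression, then shows that $z=0$ on each neutral block of $\pi_\ell$. Therefore, on $U_{\pi_\ell}$,
$$\mu_\ell\psi^{\pi_\ell}=\kappa\mathbf 1-\sum_{s>\ell}\mu_s\psi^{\pi_s}.$$
This contradicts the choice of $\psi^{\pi_\ell}$. ∎

## 3. Existence

A *Sperner matrix* is a continuous map $C:\Delta^N\to\mathbb R_{\ge0}^{I\times N}$ such that no row of any $C(x)$ is zero, and $C_{ij}(x)=0$ whenever $x_j=0$. We regard the support of a matrix as a graph.

**Proposition 7.** *Let $L$ be admissible and let $C$ be a Sperner matrix. For some $x$, the graph $\operatorname{supp}C(x)$ satisfies $L$ and has at most $\nu+1$ components.*

*Proof.* **Step 1: threshold graphs.** For a nonnegative $I\times N$ matrix $W$ and $t\ge0$, let
$$G_t(W)=\{(i,j):W_{ij}>t\}.$$
Define continuous functions
$$h_i(W)=\min_{S\in L_i}\ \max_{j\in N\setminus S}W_{ij},\qquad h_j(W)=\min_{S\in L_j}\ \max_{i\in I\setminus S}W_{ij},\qquad h(W)=\min_{v\in V}h_v(W).$$
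The maxima are over nonempty sets because $V$ is neutral. Since $L_v$ is closed under subsets,
$$v\text{ is satisfied in }G_t(W)\iff t<h_v(W). \tag{2}$$

Let $\pi(G)$ be the partition of $V$ into the components of $G$. If $G$ satisfies $L$ and $\pi(G)$ is large, put $\varphi(G)=\psi^{\pi(G)}$, with $\psi$ from Lemma 6. Otherwise put $\varphi(G)=0$. In particular $\varphi(\emptyset)=0$. Define
$$\Phi(W)=\int_0^\infty\varphi(G_t(W))\,dt\in\mathbb R^V.$$
This is the Lovász extension [7] of $\varphi$. It is continuous, because $\varphi$ is bounded and the set of $t$ with $G_t(W)\ne G_t(W')$ has measure at most $\sum_{i,j}|W_{ij}-W'_{ij}|$.

**Step 2: a fixed point.** Let $P=\Delta^I\times\Delta^N\subset\mathbb R^V$. For $(a,x)\in P$, put $W_{ij}=a_iC_{ij}(x)$, and define a continuous map $F:P\to\mathbb R^V$ by
$$F_i=h_i(W)\quad(i\in I),\qquad F_j=h_j(W)+\Phi_j(W)\quad(j\in N).$$

We use the standard argument for variational inequalities (cf. [5]). By Brouwer's theorem, some $z=(a,x)\in P$ is the point of $P$ nearest to $z-F(z)$. Then $\langle F(z),z'-z\rangle\ge0$ for all $z'\in P$. Fix this point and its matrix $W$, and omit them from the notation. With $\alpha=\min_{i\in I}F_i$ and $\beta=\min_{j\in N}F_j$, we have
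$$a_i>0\ \Rightarrow\ F_i=\alpha,\qquad x_j>0\ \Rightarrow\ F_j=\beta. \tag{3}$$

**Step 3: all demands are met.** Suppose $h=0$. By (2), no $G_t$ satisfies $L$. Hence $\Phi=0$ and $F_v=h_v\ge0$ for all $v$.

If $a_i=0$, then row $i$ of $W$ vanishes, so $h_i=0=\alpha$. If $x_j=0$, then column $j$ vanishes, so $h_j=0=\beta$. Together with (3), this gives $h_i=\alpha$ for all $i$ and $h_j=\beta$ for all $j$, with $\min(\alpha,\beta)=0$.

The graph $G_0=\operatorname{supp}W$ has an edge, since $C(x)$ has no zero row. We apply (2) to $G_0$ in each of the three possible cases.

- If $\alpha=\beta=0$, no vertex is satisfied. Any edge $(i,j)$ then has $\{j\}\in L_i$ and $\{i\}\in L_j$, so $D$ has a 2-cycle.
- If $\alpha=0<\beta$, then $G_0(i)\in L_i$ for all $i$ and no label is isolated. So $V$ is $I$-heavy.
- If $\beta=0<\alpha$, then $V$ is $N$-heavy in the same way.

Each case contradicts admissibility, so $h>0$. Thus $G_0$ satisfies $L$, and $W$ has no zero row or column. All $a_i$ and $x_j$ are therefore positive, and $G_0=\operatorname{supp}C(x)$. By (3),
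$$h_i=\alpha\quad(i\in I),\qquad h_j+\Phi_j=\beta\quad(j\in N). \tag{4}$$

**Step 4: the number of components.** Suppose $\pi(G_0)$ is large. For $0\le t<h$, the graph $G_t\subseteq G_0$ satisfies $L$ and $\pi(G_t)$ is large. The map $t\mapsto\pi(G_t)$ is a right-continuous step function, and the partition becomes finer as $t$ grows. Let $\pi_1\prec\dots\prec\pi_k$ be its values on $[0,h)$, taken on intervals of lengths $\mu_1,\dots,\mu_k>0$. Then
$$\Phi=\sum_{s=1}^k\mu_s\psi^{\pi_s}.$$

Put $y=(\beta-\alpha)\mathbf 1-\Phi$. This vector is constant on each block of $\pi_1$, and (4) gives $y_j=h_j-\alpha$ for $j\in N$. We claim that $y$ is compatible with $\pi_1$.

Let $X$ be a block of $\pi_1$. It is a component of a graph without isolated vertices, so it contains a label. The numbers $h_j$ for $j\in X\cap N$ have a common value $\gamma$, and $y=\gamma-\alpha$ on $X$. Both $\alpha$ and $\gamma$ are at least $h$. For $t\ge h$, no edge of $G_t$ leaves $X$.

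- Suppose $\gamma>\alpha$. In $G_\alpha$, every label of $X$ is satisfied, and so has a neighbor in $X$. No labeling is satisfied in $G_\alpha$. Hence the sets $G_\alpha(i)\in L_i$, for $i\in X\cap I$, cover $X\cap N$. So $X$ is $I$-heavy.
- Suppose $\gamma<\alpha$. In $G_\gamma$, every labeling of $X$ is satisfied and no label of $X$ is. Hence the sets $G_\gamma(j)\in L_j$, for $j\in X\cap N$, cover $X\cap I$. So $X$ is $N$-heavy.

This proves the claim. But $y+\sum_s\mu_s\psi^{\pi_s}=(\beta-\alpha)\mathbf 1$ is constant, contradicting Lemma 6. So $G_0$ has at most $\nu+1$ components. ∎

**Proof of Theorem 1(A).** Order the vertices of $T$ linearly. Let $\lambda_p(x)$ be the barycentric coordinate of $x$ at the vertex $p$, and put
$$A_p(x)=\Big[\sum_{q<p}\lambda_q(x),\ \sum_{q\le p}\lambda_q(x)\Big]\subseteq[0,1].$$
Also divide $[0,1]$ into $m$ fixed intervals $(Q_i)_{i\in I}$ of length $1/m$. Define
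$$C_{ij}(x)=\sum_{p:\ c_i(p)=j}\operatorname{length}\big(A_p(x)\cap Q_i\big).$$
This is continuous, with all row sums equal to $1/m$. If $x_j=0$, then every $p$ with $\lambda_p(x)>0$ has $p_j=0$, and hence $c_i(p)\ne j$. So $C$ is a Sperner matrix.

Let $\sigma$ be the smallest simplex containing $x$. Then $\operatorname{supp}C(x)\subseteq G_\sigma$. The two subdivisions of $[0,1]$ have at most $n-1$ and $m-1$ interior division points, so their common refinement has at most $m+n-1$ intervals. Hence $\operatorname{supp}C(x)$ has at most $m+n-1$ edges. Now apply Proposition 7. ∎

## 4. Optimality

By the next lemma, it suffices to construct suitable Sperner matrices.

**Lemma 8.** *Let $C$ be a Sperner matrix. Every sufficiently fine triangulation has Sperner labelings with $G_\sigma\subseteq\operatorname{supp}C(x)$ whenever $x\in\sigma$.*

*Proof.* By compactness, $\delta=\min_{x,i}\max_jC_{ij}(x)$ is positive. Take the mesh so small that each entry of $C$ varies by less than $\delta$ on each simplex. Let $c_i(p)$ be a label $j$ maximizing $C_{ij}(p)$. Then $C_{ij}(p)\ge\delta$. Hence $p_j>0$, and $C_{ij}$ is positive on every simplex containing $p$. ∎

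### Greedy plans

Let $w=(a,b)\in\Delta^I\times\Delta^N$, and fix a finite list of subsets of $V$ ending with $V$. Start with the zero matrix and the residual vector $r=w$, and process the sets in order.

To process $X$, let $M=\max\{r(X\cap I),r(X\cap N)\}$. If $M=0$, do nothing. Otherwise, simultaneously for all $i\in X\cap I$ and $j\in X\cap N$, add $r_ir_j/M$ to entry $(i,j)$ and subtract this amount from the residuals at $i$ and $j$.

Residuals remain nonnegative. If $r(X\cap I)\le r(X\cap N)$, the step *exhausts* $X\cap I$: its residuals become zero, and its rows receive nothing further. If $r(X\cap N)\le r(X\cap I)$, the step exhausts $X\cap N$.

The equality $r(I)=r(N)$ is preserved, so the last step exhausts everything. The result is an $(a,b)$-plan. It depends continuously on $w$, since $0\le r_ir_j/M\le M$.

If $a(x)\in\Delta^I$ is continuous with positive coordinates, then the greedy plan for $(a(x),x)$ is a Sperner matrix.

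**Proof of Theorem 1(B).** Take $a_i=1/m$ for all $i$. We choose a list for which the support of the greedy plan for $(a,x)$ never satisfies $L$. Lemma 8 then finishes the proof.

Suppose $D$ has a 2-cycle on $i$ and $j$. Use the list $\{i,j\},V$. The first step exhausts $i$ or $j$. The neighborhood of that vertex is contained in $\{j\}\in L_i$ or $\{i\}\in L_j$, respectively, so it is unsatisfied.

Suppose $V$ is $I$-heavy. After shrinking the covering sets, there are pairwise disjoint $S_i\in L_i$ with union $N$. List the disjoint sets $\{i\}\cup S_i$, followed by $V$. Since $\sum_i a_i=\sum_i x(S_i)$, some $i$ has $a_i\le x(S_i)$. This $i$ is exhausted at its own step. Its neighborhood lies in $S_i$, so it is unsatisfied.

Suppose $V$ is $N$-heavy. Choose pairwise disjoint $S_j\in L_j$ with union $I$, and list the sets $\{j\}\cup S_j$, followed by $V$. Some $j$ has $x_j\le a(S_j)$, and this $j$ is unsatisfied. ∎

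**Proof of Theorem 1(C).** We may assume $\nu\ge1$. Fix $\nu$ disjoint directed cycles with vertex sets $Z_1,\dots,Z_\nu$, and let $Z_0$ be the rest of $V$.

The set $Z_0\cap I$ is nonempty. Otherwise every labeling $i$ would have a predecessor $j$ on its cycle, with $\{i\}\in L_j$. These predecessors are distinct, so $V$ would be $N$-heavy.

Put $\varepsilon=1/(2\nu+1)$. For $1\le s\le\nu$, define
$$g_s(x)=\min\{2\varepsilon,\max\{\varepsilon,\ x(Z_s\cap N)\}\},\qquad \theta_s(x)=g_s(x)/\varepsilon-1\in[0,1].$$
Let $g_0=1-\sum_{s\ge1}g_s\ge\varepsilon$. For $0\le s\le\nu$ and $i\in Z_s\cap I$, put $a_i(x)=g_s(x)/|Z_s\cap I|$. Then $a(x)\in\Delta^I$ is continuous and has positive coordinates.

The cycle on $Z_s$ splits into two perfect matchings. Let $M_s^1$ consist of its arcs from $I$ to $N$, and $M_s^0$ of its arcs from $N$ to $I$. For $\eta\in\{0,1\}^\nu$, form the list consisting of the pairs in $M_1^{\eta_1},\dots,M_\nu^{\eta_\nu}$, then $Z_1,\dots,Z_\nu$, and then $V$. Let $C^\eta(x)$ be the resulting greedy plan for $(a(x),x)$. The convex combination
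$$C(x)=\sum_{\eta\in\{0,1\}^\nu}\ \prod_{s:\,\eta_s=1}\theta_s(x)\prod_{s:\,\eta_s=0}\big(1-\theta_s(x)\big)\ C^\eta(x)$$
is a Sperner matrix.

Suppose $\operatorname{supp}C(x)$ satisfies $L$, and fix $s\ge1$.

If $x(Z_s\cap N)\ge2\varepsilon$, then only plans with $\eta_s=1$ contribute, and $a(Z_s\cap I)\le x(Z_s\cap N)$. So some arc $i\to j$ of $M_s^1$ has $a_i\le x_j$. In every contributing plan, $\{i,j\}$ is the first listed set containing $i$ or $j$, and this step exhausts $i$. The neighborhood of $i$ in $\operatorname{supp}C(x)$ then lies in $\{j\}\in L_i$, a contradiction.

If $x(Z_s\cap N)\le\varepsilon$, then only plans with $\eta_s=0$ contribute, and some arc $j\to i$ of $M_s^0$ has $x_j\le a_i$. This $j$ is unsatisfied for the same reason, again a contradiction.

Hence $\varepsilon<x(Z_s\cap N)<2\varepsilon$, and so $a(Z_s\cap I)=x(Z_s\cap N)$. In every list, each set before $Z_s$ is contained in $Z_s$ or disjoint from it. The two sides of $Z_s$ therefore still have equal residual totals when $Z_s$ is processed, and that step exhausts all of $Z_s$. Thus no edge of $\operatorname{supp}C(x)$ leaves $Z_s$.

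This holds for all $s\ge1$, and $Z_0\neq\emptyset$. So $\operatorname{supp}C(x)$ has at least $\nu+1$ components.

Finally, take the labelings from Lemma 8. If $G_\sigma$ satisfies $L$ and $x\in\sigma$, then its supergraph $\operatorname{supp}C(x)$ satisfies $L$. Hence both graphs have at least $\nu+1$ components. ∎

## 5. Consequences and comparison with earlier results

**Proof of Corollaries 2 and 3.** Put $L_j=\{\emptyset\}$ for all labels $j$. Then $D$ is acyclic and $V$ is not $N$-heavy, so admissibility is condition 1 of Corollary 2. Theorem 1(A) gives $1\Rightarrow3$, and $3\Rightarrow2$ is trivial. If condition 1 fails, the $I$-heavy construction in the proof of (B) leaves some labeling unsatisfied on every simplex, so condition 2 fails.

For Corollary 3, let each $L_i$ consist of the sets containing no edge of $H$. ∎

Theorem 1 also shows that the two numerical statements of [9] cannot be combined.

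**Corollary 9.** *Let $d_i,e_j$ be nonnegative integers. Every family of Sperner labelings has a simplex with $|G_\sigma(i)|>d_i$ and $|G_\sigma(j)|>e_j$ for all $i,j$ if and only if one of the following holds:*

- *all $e_j$ are zero and $\sum_i d_i<n$;*
- *all $d_i$ are zero and $\sum_j e_j<m$.*

*Proof.* For these demands, $V$ is $I$-heavy exactly when $\sum d_i\ge n$, and $N$-heavy exactly when $\sum e_j\ge m$. There is a 2-cycle exactly when some $d_i$ and some $e_j$ are positive. ∎

Recall that closed sets $(A_j)_{j\in N}$ form a *KKM cover* of $\Delta^N$ if every $x$ lies in some $A_j$ with $x_j>0$. In cake cutting, $A_j$ is the set of divisions at which a given player prefers piece $j$.

**Corollary 10.** *Let $L$ be admissible, and let $(A_{ij})_{j\in N}$ be a KKM cover for each $i\in I$. For some $x$, the graph $\{(i,j):x\in A_{ij}\}$ satisfies $L$ and has at most $\nu+1$ components. For every $L$, admissibility is necessary and the bound is optimal.*

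*Proof.* Choose Sperner labelings with $p\in A_{i,c_i(p)}$ on triangulations with mesh tending to zero, and apply (A). Pass to a subsequence on which the graph is fixed and the simplices converge to a point $x$. By closedness, $x\in A_{ij}$ for every edge $(i,j)$ of that graph.

For necessity and optimality, take the matrices of Section 4 and put $A_{ij}=\{x:C_{ij}(x)=\max_kC_{ik}(x)\}$. These are KKM covers, and their graph at $x$ is contained in $\operatorname{supp}C(x)$. ∎

### Theorem 1 implies (T)

Let $a,b$ be rational with common denominator $q$. Take $qa_i$ copies of each $c_i$ and one further Sperner labeling, so that there are $q+1$ labelings. Demand that each label $j$ have more than $qb_j$ neighbors, and that no labeling be isolated. This system is admissible with $\nu=0$, so (A) gives a spanning tree.

The tree has $q+n$ edges, so each label $j$ has degree exactly $qb_j+1$. Root it at the extra labeling. Each of the $q$ copies has one parent, and label $j$ has $qb_j$ children. Put mass $1/q$ on the edge from each copy to its parent, and merge the copies of each $c_i$. This gives an $(a,b)$-plan supported in the original color graph.

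Real $a,b$ follow by approximation. There are finitely many color graphs, and each supports plans for a closed set of pairs $(a,b)$.

### Choosing weights in (T) does not give Theorem 1

Suppose $w=(a,b)$ is such that the support of every $(a,b)$-plan satisfies $L$. Then
$$w_v>w(S)\qquad\text{for all }v\in V\text{ and }S\in L_v. \tag{5}$$
Indeed, if $w_v\le w(S)$, the greedy plan for the list $\{v\}\cup S,\ V$ leaves $v$ unsatisfied.

By (5), $w$ strictly decreases along the arcs of $D$. So no weights work when $\nu>0$.

In the setting of Corollary 3, some $a_i$ is at most $1/m$. Hence (5) forces $b(S)<1/m$ for every set $S$ containing no edge of $H$. This implies that the fractional chromatic number of $H$ exceeds $m$.

For an unbounded gap, let $H$ be the Kneser graph whose vertices are the $k$-subsets of a $3k$-set, with disjoint sets adjacent. The $k$-sets containing a fixed element form an independent set. For any $b$, these $3k$ independent sets have average weight $1/3$, so (5) requires $m\le2$. By Lovász's theorem [6], $\chi(H)=k+2$. Corollary 3 therefore applies to $k+1$ labelings, and this number is optimal.
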